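# Hidden masses in magneto-elastodynamics: the optimal exponent and homogenization beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Casado-Díaz proved that a static magnetic field converging weakly to zero in $W^{-1,p}$, $p>N$, increases the effective mass of an elastic body. We show that the correct threshold is $p>2$ in every dimension, and we find the homogenized system at the endpoint $p=2$. There the added mass splits into a family of hidden resonators, described by a matrix measure on $\Omega\times\mathbb R$. With no bound at all on the static field, the limit law is still local in space and passive. Every scalar passive law, friction included, occurs up to a fixed matrix factor. We also determine the nonlocal force caused by bounded time-dependent oscillations, for arbitrary static fields and arbitrary initial data.

## 1. Introduction

### 1.1 Setting

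Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set, let $\rho>0$, and let $A$ be a constant symmetric positive definite elasticity tensor. Put
$$V=H^1_0(\Omega)^N,\quad L^2=L^2(\Omega)^N,\quad \mathcal Au=-\operatorname{Div}Ae(u),\quad a(u,v)=\int_\Omega Ae(u):\overline{e(v)}\,dx .$$
Spaces are complexified when necessary. The dot product and the duality $\langle\cdot,\cdot\rangle$ are bilinear. We study
$$\rho\,\partial_{tt}u_\varepsilon+\mathcal Au_\varepsilon+\big(F_\varepsilon(x)+G_\varepsilon(t,x)+H_\varepsilon(t,x)\big)\partial_tu_\varepsilon=f_\varepsilon,\qquad (u_\varepsilon,\partial_tu_\varepsilon)(0)=(u^0_\varepsilon,u^1_\varepsilon),\tag{1.1}$$
with $u_\varepsilon(t)\in V$. The three matrix fields are real, skew-symmetric, and bounded for each fixed $\varepsilon$. Throughout, we assume
$$G_\varepsilon\overset{*}{\rightharpoonup}G\text{ in }L^\infty,\qquad H_\varepsilon\to H\text{ in }H^1(0,T;W^{-1,r})\text{ for some }N<r<\infty,$$
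$$f_\varepsilon\to f\text{ in }L^1(0,T;L^2),\qquad u^0_\varepsilon\rightharpoonup u^0\text{ in }V,\qquad u^1_\varepsilon\rightharpoonup u^1\text{ in }L^2 .$$
The Lorentz force does no work. Hence, along a subsequence,
$$u_\varepsilon\overset{*}{\rightharpoonup}u\text{ in }\mathcal E:=L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2),\qquad G_\varepsilon\partial_tu_\varepsilon\overset{*}{\rightharpoonup}g\text{ in }L^\infty(0,T;L^2).\tag{1.2}$$

### 1.2 Previous results

The best result I know for (1.1) is that of Briane and Casado-Díaz [1, Theorem 4.1]. If $\Omega$ is smooth, $G=0$, and $F_\varepsilon\rightharpoonup0$ in $W^{-1,p}$ with $p>N$, then
$$(\rho I+M)\partial_{tt}u+\mathcal Au+H\partial_tu+g=f$$
for a matrix $M(x)\ge0$. In [1, Section 5] they split $g$ into two parts. One is a nonlocal operator acting on $\partial_tu$ within cones of speed $\sqrt{\|A\|/\rho}$, where $\|A\|$ is the Frobenius norm. The other is controlled by the defect of the initial energy. They state closed, uniquely solvable limit problems for well-prepared or $\varepsilon$-independent initial data. In [2] they obtain memory effects from a periodic strong field combined with soft inclusions.

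The stationary theory goes back to Tartar's work on the Stokes system with a Coriolis term. Briane and Gérard [3] reached the $L^2$-equi-integrability threshold for a scalar drift equation and for the two-dimensional Stokes system, and gave counterexamples without equi-integrability. They left open the optimal integrability for the three-dimensional Stokes system, and the closure of the two-dimensional one under an $L^2$ bound alone. We address the analogous questions for (1.1).

An abstract compactness theorem for evolutionary equations is proved in [4]. It assumes locally bounded material laws and does not address locality in space.

### 1.3 New results

For $\operatorname{Re}\lambda\ne0$ let
$$R_\varepsilon(\lambda)=(\rho\lambda+\lambda^{-1}\mathcal A+F_\varepsilon)^{-1}:V'\to V .$$
For $\operatorname{Re}\lambda>0$ this is the Laplace transform of the map from force to velocity in the static field. By the Lax–Milgram lemma these operators are locally bounded in $\lambda$, uniformly in $\varepsilon$. By Montel's theorem we may, and always do, pass to a subsequence such that
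$$R_\varepsilon(\lambda)f\rightharpoonup R(\lambda)f\qquad\text{for all }\lambda\text{ and all }f\in V' .$$

A measure is *diffuse* if it vanishes on polar sets, that is, sets of zero $H^1$-capacity. Functions in $H^1$ are identified with their quasi-continuous representatives, and "q.e." means outside a polar set.

A *mass spectrum* is a finite measure $m$ on $\Omega\times\mathbb R$, with values in the nonnegative Hermitian $N\times N$ matrices, whose marginal on $\Omega$ is diffuse. Points of $\Omega\times\mathbb R$ are written $(x,\tau)$. The Hilbert space $L^2(m)$ has scalar product
$$(y,y')_m=\sum_{j,k}\int y_k\,\bar y'_j\,dm_{jk}.$$
We say $y=y'$ $m$-a.e. if $\frac{dm}{d\operatorname{tr}m}(y-y')=0$ holds $\operatorname{tr}m$-a.e. For $y\in L^2(m)$, the *hidden momentum*
$$\mathsf Py=\int_{\mathbb R}m(dx,d\tau)\,y(x,\tau)$$
is a finite vector measure on $\Omega$.

If $F_\varepsilon\rightharpoonup F$ in $H^{-1}$, define Tartar's correctors $w^j_\varepsilon\rightharpoonup0$ in $V$ and, after extraction, a matrix measure $\mathsf M$ on $\Omega$ by
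$$\mathcal Aw^j_\varepsilon+(F_\varepsilon-F)e_j=0,\qquad Ae(w^k_\varepsilon):e(w^j_\varepsilon)\overset{*}{\rightharpoonup}\mathsf M_{jk}.$$
For $v\in V$, the product $Fv$ is the distribution $\psi\mapsto\sum_{j,k}\langle F_{jk},\psi_jv_k\rangle$.

The homogenized system is
$$\boxed{\ \rho\,\partial_{tt}u+\partial_t\mathsf Py+\mathcal Au+(F+H)\partial_tu+g=f,\qquad y+i\tau\,\partial_ty=\partial_tu\ }\tag{1.3}$$
with initial values $u^0,u^1,\zeta$ for $u,\partial_tu,y$. Thus $y(t,x,\tau)$ is the velocity of a hidden mass with response time $\tau$.

The precise meaning of (1.3) is as follows. We require $u\in\mathcal E$, $u(0)=u^0$ and $y\in L^\infty(0,T;L^2(m))$, and we read $H\partial_tu$ as $\partial_t(Hu)-(\partial_tH)u$. For $\theta\in C^\infty([0,T])$ with $\theta(T)=0$, and a function $w$ with prescribed initial value $w^0$, put
$$w_\theta=\int_0^T\theta w\,dt,\qquad(\partial_tw)_\theta=-\int_0^T\theta'w\,dt-\theta(0)w^0.$$
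After this averaging, the first equation holds in $\mathcal D'(\Omega)$ and the second holds $m$-a.e.

**Theorem A (the endpoint $p=2$).** *Suppose only that $F_\varepsilon\rightharpoonup F$ in $H^{-1}$.*

1. *There is exactly one mass spectrum $m$ such that every $v=R(\lambda)f$ satisfies $v/(1+i\tau\lambda)\in L^2(m)$ and*
$$(\rho\lambda+\lambda^{-1}\mathcal A+F)v+\mathsf P\frac{\lambda v}{1+i\tau\lambda}=f.\tag{1.4}$$
*Moreover $m(\cdot\times\mathbb R)\le\mathsf M$.*
2. *Given the initial data, there are a subsequence and $\zeta\in L^2(m)$, independent of $f_\varepsilon,G_\varepsilon,H_\varepsilon$, such that every limit (1.2) along a further subsequence solves (1.3) for some $y$. If $u^0_\varepsilon\to u^0$ strongly, then $\zeta=0$.*
3. *If $H=0$, then (1.3) has at most one solution for given $f-g$ and $u^0,u^1,\zeta$.*

**Theorem B ($p>2$ suffices).** *Suppose in addition that $F_\varepsilon=\operatorname{div}\Phi_\varepsilon$ with $|\Phi_\varepsilon|^2$ equi-integrable. This holds if $F_\varepsilon$ is bounded in $W^{-1,p}$ for some $p>2$. Then $\mathsf M=M\,dx$ with $M\in L^1$, and $m=M\,dx\otimes\delta_0$. Hence*
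$$(\rho I+M)\partial_{tt}u+\mathcal Au+(F+H)\partial_tu+g=f,\qquad \big((\rho I+M)\partial_tu\big)(0)=\rho u^1+M\zeta .$$
*Here $M\partial_tu\cdot\partial_tu\in L^\infty(0,T;L^1(\Omega))$, and the subsequence can be chosen so that $F_\varepsilon u^0_\varepsilon\to Fu^0+M\zeta$ in $\mathcal D'(\Omega)$.*

This contains [1, Theorem 4.1]. The next theorem shows that the exponent cannot be lowered.

**Theorem C (sharpness).** *There is a positive definite matrix $M_0$, depending only on $A$, with the following properties.*

1. *For every finite even measure $\vartheta\ge0$ on $\mathbb R$, there are smooth fields $F_\varepsilon\rightharpoonup0$ in $H^{-1}$ with $m=M_0\,dx\otimes\vartheta$.*
2. *Let $z$ be holomorphic on $\operatorname{Re}\lambda>0$, real on $(0,\infty)$, with $\operatorname{Re}z\ge0$. There are smooth fields, with $F_\varepsilon\to0$ strongly in $W^{-1,p}$ for all $1<p<2$, such that*
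$$R(\lambda)=\big(\rho\lambda+\lambda^{-1}\mathcal A+z(\lambda)M_0\big)^{-1},\qquad\operatorname{Re}\lambda>0.\tag{1.5}$$

For example, $\vartheta=\frac12(\delta_1+\delta_{-1})$ gives the effective mass $\rho I+M_0/(1-\omega^2)$ at frequency $\omega$. It is negative just above resonance, as in the hidden-mass models of Milton and Willis [5]. The choice $z=1$ gives the friction $M_0\partial_tu$, and $z=\lambda^\alpha$ with $|\alpha|<1$ gives fractional damping. In all these examples the elastic body itself is homogeneous.

**Theorem D (no bound on the field).** *Let $F_\varepsilon$ be arbitrary. There exist:*

- *a finite diffuse measure $\mu\ge0$ on $\Omega$;*
- *matrices $Z(x,\lambda)$, measurable in $x$ and holomorphic in $\operatorname{Re}\lambda>0$, with $Z+Z^*\ge0$;*
- *a subspace $D\subset V$, stable under multiplication by every $\varphi\in C^\infty(\mathbb R^N)$;*
- *a skew-Hermitian form $\mathfrak b$ on $D$ that is local, in the sense that $\mathfrak b(\varphi v,\psi)=\mathfrak b(v,\bar\varphi\psi)$;*

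*such that, for $\operatorname{Re}\lambda>0$, the function $v=R(\lambda)f$ is the unique element of $D$ satisfying*
$$\rho\lambda\int v\cdot\bar\psi\,dx+\lambda^{-1}a(v,\psi)+\mathfrak b(v,\psi)+\int Z(x,\lambda)v\cdot\bar\psi\,d\mu=\langle f,\bar\psi\rangle\quad\forall\psi\in D.\tag{1.6}$$
*The last integral converges absolutely for all $v,\psi\in D$.*

The space $D$ and the form $\mathfrak b$ do not depend on $\lambda$, and $\mathfrak b$ is a generalized Lorentz force. All memory is carried by the pointwise multiplier $Z$.

It remains to identify $g$. Let $X=L^2(0,T;L^2)$. Let $\mathcal C_\varepsilon k$ be the velocity produced by the force $k$ in the field $F_\varepsilon$ alone, with zero initial data. Let $u^*_\varepsilon$ be the *free solution*, with field $F_\varepsilon$, no force, and initial data $u^0_\varepsilon,u^1_\varepsilon$. Put $v^*_\varepsilon=\partial_tu^*_\varepsilon$. For a bounded sequence $w_\varepsilon$ in $X$, define
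$$z^0_\varepsilon=G_\varepsilon w_\varepsilon,\qquad z^n=\operatorname*{w-lim}_{\varepsilon}z^n_\varepsilon,\qquad z^{n+1}_\varepsilon=-G_\varepsilon\mathcal C_\varepsilon(z^n_\varepsilon-z^n),\qquad\Sigma(w_\varepsilon)=\sum_{n\ge0}z^n.\tag{1.7}$$
Let $\gamma$ be a uniform bound for the operator norms of the matrices $G_\varepsilon(t,x)$. Let $c$ be the largest elastic wave speed:
$$\rho c^2=\max_{|\xi|=|\eta|=1}A(\xi\odot\eta):(\xi\odot\eta)<\|A\|,$$
where $\odot$ is the symmetrized tensor product.

**Theorem E (the closed limit problem).** *Let $F_\varepsilon$ be arbitrary and $H_\varepsilon=0$.*

1. *$\mathcal C_\varepsilon$ converges strongly to the causal operator $\mathcal C$ with symbol $R(\lambda)$. After an extraction depending only on the fields, $\mathcal Gw:=\Sigma(w)-Gw$ exists for every constant sequence $w\in X$ and defines a bounded linear operator. For real $w$, every cone $K_t=\Omega\cap B(x_0,r_0-ct)$ and a.e. $t$,*
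$$\|\mathcal Gw(t)\|_{L^2(K_t)}\le\frac{\gamma^2}{\rho}\int_0^t\|w(s)\|_{L^2(K_s)}\,ds,\qquad\int_0^t\!\!\int_{K_s}\mathcal Gw\cdot w\,dx\,ds\ge0.\tag{1.8}$$
2. *Given any initial data, the weak limit $v^*$ of $v^*_\varepsilon$ and $h:=\Sigma(v^*_\varepsilon-v^*)$ exist after a further extraction. Then (1.2) holds for every $f_\varepsilon\to f$ with no more extraction, and*
$$g=(G+\mathcal G)\partial_tu+h.\tag{1.9}$$
*The velocity $\partial_tu$ is the unique solution in $X$ of $v=v^*+\mathcal C(f-h-Gv-\mathcal Gv)$.*
3. *If $F_\varepsilon\rightharpoonup F$ in $H^{-1}$, the system (1.3), (1.9) has exactly one solution.*

**Scope.** Theorem E assumes $H_\varepsilon=0$, whereas [1, Section 5] is stated with $H_\varepsilon$. Static or uniformly bounded perturbations are still covered, since they can be absorbed into $F_\varepsilon$ or $G_\varepsilon$. Theorem C realizes all scalar frequency profiles, but I do not characterize all attainable matrix-valued spectra.

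**Origins of the method.** We use Tartar's oscillating test functions, and his idea of describing memory effects by Pick functions and perturbation series [6]. Diffuse measures play the role they have in relaxed Dirichlet problems (see [7]). The examples use the critical scaling of Cioranescu and Murat [8]. The main new step is to construct a unitary operator on the space of oscillations that commutes with multiplication by functions of $x$. This takes the place of the comparison principle, which is unavailable for systems.

## 2. Preliminaries

To avoid repeated extractions, fix a free ultrafilter $\mathcal U$ on the sequence of indices. In the proofs, limits in $\varepsilon$ are taken along $\mathcal U$. Every sequence in a compact Hausdorff space then converges. In particular, a bounded sequence $z_\varepsilon$ in $V$ has a weak limit $z$, and $z_\varepsilon\to z$ in $L^2$. Two such sequences have a defect measure on $\bar\Omega$,
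$$[z,z']=\operatorname*{w^*-lim}_\varepsilon\ Ae(z_\varepsilon-z):\overline{e(z'_\varepsilon-z')}.$$
It depends on the sequences and is Hermitian and nonnegative. For smooth $\varphi$ we have $[\varphi z,z']=\varphi[z,z']$.

We use three standard facts about capacity:

- A sequence converging in $H^1$ has a subsequence converging q.e.
- Elements of $V$, extended by zero, vanish q.e. outside $\Omega$.
- A finite measure $\sigma$ splits uniquely into a diffuse part $\sigma_d$ and a part carried by a polar set.

The first lemma is a variant of a theorem of Brezis and Browder. We prove it with Friedrichs' commutator estimate.

**Lemma 1.** *Let $O$ be a bounded open set, $q_i\in H^{-1}(O)$ and $z_i\in H^1(O)$ for $1\le i\le n$. Suppose a finite measure $\sigma$ on $O$ satisfies*
$$\int\varphi\,d\sigma=\sum_i\langle q_i,\varphi z_i\rangle\qquad\forall\varphi\in C_c^\infty(O).$$
*Then $\sigma$ is diffuse. The identity extends to every compactly supported $\varphi\in H^1\cap L^\infty$ such that all $\varphi z_i$ belong to $H^1$.*

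*Proof.* Take such a $\varphi$ and mollify it: $\varphi_\delta=\eta_\delta*\varphi$. We have
$$z_i\nabla\varphi_\delta(x)=\nabla\big(\eta_\delta*(\varphi z_i)\big)(x)+\int\big(z_i(x)-z_i(x-s)\big)\varphi(x-s)\nabla\eta_\delta(s)\,ds .$$
The last term is bounded in $L^2$ by $C\|\varphi\|_\infty\|\nabla z_i\|_2$. Thus $\varphi_\delta z_i\rightharpoonup\varphi z_i$ in $H^1_0(O)$, and
$$\lim_{\delta\to0}\int\varphi_\delta\,d\sigma=\sum_i\langle q_i,\varphi z_i\rangle.\tag{2.1}$$

Let $K$ be a compact polar set and $O'\subset O$ an open neighbourhood of $K$. Choose $\chi,\phi_l\in C_c^\infty(O';[0,1])$, each equal to $1$ near $K$, with $\phi_l\to0$ in $H^1$. Put $h_k=\min\{1,(2-|z|/k)^+\}$, where $z=(z_1,\dots,z_n)$, and
$$\varphi=\chi\,(1-h_k+\phi_lh_k).$$
Then $0\le\varphi\le1$ and $\varphi=1$ near $K$. Also $\varphi z_i\to0$ in $H^1$ as first $l\to\infty$ and then $k\to\infty$. By (2.1), $|\sigma(K)|\le|\sigma|(O'\setminus K)$. Shrinking $O'$ gives $\sigma(K)=0$, so $\sigma$ is diffuse by inner regularity.

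For a general $\varphi$ as in the statement, a subsequence of $\varphi_\delta$ converges to $\varphi$ boundedly and q.e. Now (2.1) gives the identity. ∎

Call a pair $p=(u_\varepsilon,v_\varepsilon)$ of bounded sequences in $V$ *admissible* if, for some $q$,
$$\mathcal A(u_\varepsilon-u)+F_\varepsilon v_\varepsilon\to q\quad\text{strongly in }V'.\tag{2.2}$$
If $v_\varepsilon=R_\varepsilon(\lambda)f$, then $(\lambda^{-1}v_\varepsilon,v_\varepsilon)$ is admissible, with
$$q=f-\rho\lambda v-\lambda^{-1}\mathcal Av.\tag{2.3}$$
We call it a *resolvent pair*. The next two lemmas need no bound on $F_\varepsilon$.

**Lemma 2.** *For admissible pairs $p,p'$, the measure $\kappa(p,p')=[u,v']+[v,u']$ is diffuse, and*
$$\int\varphi\,d\kappa(p,p')=\langle q,\varphi\bar v'\rangle+\langle\bar q',\varphi v\rangle\qquad\forall\varphi\in C^\infty(\mathbb R^N).\tag{2.4}$$

*Proof.* Test (2.2) for $p$ with $\varphi\bar v'_\varepsilon$, test its conjugate for $p'$ with $\varphi v_\varepsilon$, and add. The terms containing $F_\varepsilon$ cancel by skew-symmetry, and the limit is (2.4). Now take a ball $O\supset\bar\Omega$, extend $q,q'$ to $H^{-1}(O)^N$, and apply Lemma 1. ∎

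**Lemma 3.** *If $(u_\varepsilon,v_\varepsilon)$ is admissible, then $v$ lies in the closure of $\operatorname{Ran}R(\lambda)$ in $V$ for every $\lambda$. If $F_\varepsilon$ is bounded in $H^{-1}$, then $\operatorname{Ran}R(\lambda)$ is dense in $V$.*

*Proof.* Let $\ell\in V'$ vanish on $\operatorname{Ran}R(\lambda)$, and put $z_\varepsilon=(\rho\lambda+\lambda^{-1}\mathcal A-F_\varepsilon)^{-1}\ell$. Since $\langle f,z_\varepsilon\rangle=\langle\ell,R_\varepsilon(\lambda)f\rangle\to0$ for all $f$, we have $z_\varepsilon\rightharpoonup0$. Testing the equation with $\bar z_\varepsilon$ and taking real parts gives $z_\varepsilon\to0$ strongly. By (2.2), $\lim\|F_\varepsilon v_\varepsilon\|_{V'}<\infty$. Hence
$$\langle\ell,v\rangle=\lim\big\langle(\rho\lambda+\lambda^{-1}\mathcal A+F_\varepsilon)v_\varepsilon,z_\varepsilon\big\rangle=0.$$
For the second assertion, note that $(-\mathcal A^{-1}F_\varepsilon\psi,\psi)$ is admissible for every $\psi\in C_c^\infty(\Omega)^N$. ∎

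A *cutoff for $v$* is a bounded Borel function $\chi$ on $\Omega$ such that $v$ is bounded on $\{\chi\ne0\}$. We shall use the following observation twice.

**(Z)** *Let $\sigma=(\sigma_j)$ be a finite diffuse vector measure on $\Omega$. If $\sum_j\int\chi v_j\,d\sigma_j=0$ for all $v$ in a dense subspace of $V$ and all cutoffs $\chi$ for $v$, then $\sigma=0$.*

Indeed, $v\cdot d\sigma/d|\sigma|=0$ holds $|\sigma|$-a.e. This passes to q.e. limits, and so holds for all $v\in C_c^\infty(\Omega)^N$.

## 3. Proof of Theorem A

### Step 1. A pointwise identity

For a bounded sequence $z_\varepsilon$ in $V$ and $\varphi\in C_c^\infty(\Omega)$, skew-symmetry gives
$$\big\langle((F_\varepsilon-F)z_\varepsilon)_j,\varphi\big\rangle=-\langle(F_\varepsilon-F)e_j,\varphi z_\varepsilon\rangle=a(\varphi z_\varepsilon,w^j_\varepsilon).$$
Therefore
$$(F_\varepsilon z_\varepsilon)_j\to(Fz)_j+[z,w^j]\quad\text{in }\mathcal D'(\Omega).\tag{3.1}$$
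For an admissible pair this yields
$$q_j=(Fv)_j+[v,w^j].\tag{3.2}$$
By Lemma 1, applied with the functions $1,v_1,\dots,v_N$, the measure $[v,w^j]$ is diffuse on $\Omega$.

Take two admissible pairs and put $\phi=\varphi\,h(v,v')$, with $\varphi\in C_c^\infty(\Omega)$ and $h\in C_c^\infty(\mathbb C^{2N})$. Lemma 1 allows us to test (2.4) with $\phi$, (3.2) with $\phi\bar v'_j$, and the conjugate of (3.2) for $p'$ with $\phi v_j$. The terms containing $F$ add up to
$$\sum_{j,k}\big\langle F_{jk},\phi(\bar v'_jv_k+v_j\bar v'_k)\big\rangle=0 .$$
Since $\varphi$ and $h$ are arbitrary, we obtain
$$[u,v']+[v,u']=\sum_j\big(\bar v'_j[v,w^j]+v_j[w^j,v']\big)\tag{3.3}$$
as measures on every Borel subset of $\Omega$ where $v$ and $v'$ are bounded.

### Step 2. A unitary operator

Write $\mathbf z$ for a bounded sequence $(z_\varepsilon)$ in $V$. On formal sums $\sum_i\chi_i\mathbf z_i$ with bounded Borel coefficients, define the nonnegative form
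$$(\chi\mathbf z,\chi'\mathbf z')=\int_\Omega\chi\bar\chi'\,d[z,z']_d .$$
Let $\mathcal H$ be the Hilbert space obtained by dividing out null vectors and completing. Multiplication by indicator functions is a projection-valued measure on $\Omega$ that vanishes on polar sets. For a bounded Borel vector field $\xi$, put $\mathbf W\xi=\sum_j\xi_j\mathbf w^j$.

Let $\mathcal S\subset\mathcal H\times\mathcal H$ be the closed linear span of the couples
$$(\mathbf a,\mathbf b)=\big(\chi\mathbf v,\ \mathbf W(\chi v)-\chi\mathbf u\big),\tag{3.4}$$
where $(u_\varepsilon,v_\varepsilon)$ is admissible and $\chi$ is a cutoff for $v$. Identity (3.3) says that $(\mathbf b,\mathbf a')+(\mathbf a,\mathbf b')=0$ on $\mathcal S$. Hence
$$\|\mathbf b\pm\mathbf a\|^2=\|\mathbf a\|^2+\|\mathbf b\|^2,$$
and the spaces $\mathcal R_\pm=\{\mathbf b\pm\mathbf a:(\mathbf a,\mathbf b)\in\mathcal S\}$ are closed.

*We claim that $\mathcal R_\pm=\mathcal H$.* Given $f\in V'$ and a bounded sequence $z_\varepsilon$, set
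$$v_\varepsilon=R_\varepsilon(\pm1)(f+\mathcal Az_\varepsilon),\qquad u_\varepsilon=\pm v_\varepsilon-z_\varepsilon .$$
This pair is admissible, because $\mathcal Au_\varepsilon+F_\varepsilon v_\varepsilon=f\mp\rho v_\varepsilon$. Thus
$$\mathbf W(\chi v)+\chi\mathbf z\in\mathcal R_\pm\quad\text{for every cutoff }\chi\text{ for }v.\tag{3.5}$$

Let $\mathbf r\perp\mathcal R_\pm$. First take $z_\varepsilon=0$. Then $v$ ranges over a dense subspace, by Lemma 3. Apply (Z) to the measures $\sigma_j(B)=(1_B\mathbf w^j,\mathbf r)$. It follows that $\mathbf r\perp\mathbf W\xi$ for all $\xi$.

Now take any $z_\varepsilon$ in (3.5), with $\chi=1_{\{|v|\le k\}}$, and let $k\to\infty$. The same argument applies after multiplying $\chi$ by any bounded Borel function. So $\mathbf r$ is orthogonal to all generators of $\mathcal H$, which proves the claim.

Consequently
$$U:\mathbf b+\mathbf a\longmapsto\mathbf b-\mathbf a$$
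is unitary on $\mathcal H$. It commutes with multiplication by bounded Borel functions, since $\mathcal S$ is invariant under them.

### Step 3. The mass spectrum

Parametrize the unit circle by $(i\tau-1)/(i\tau+1)$ with $\tau\in\mathbb R\cup\{\infty\}$. Let $E$ be the joint spectral measure, on $\Omega\times(\mathbb R\cup\{\infty\})$, of the multiplications and of $U$. For $(\mathbf a,\mathbf b)\in\mathcal S$ and $\mathbf c=\mathbf a+\mathbf b$, the functional calculus gives
$$\mathbf a=\tfrac12(1-U)\mathbf c=\frac1{1+i\tau}\,\mathbf c,\qquad\mathbf b=\tfrac12(1+U)\mathbf c=\frac{i\tau}{1+i\tau}\,\mathbf c.\tag{3.6}$$
In particular, $\mathbf a$ has no component at $\tau=\infty$. Define
$$m_{jk}(B)=(E(B)\mathbf w^k,\mathbf w^j),\qquad B\subset\Omega\times\mathbb R .$$
This is a mass spectrum, and $m(\cdot\times\mathbb R)\le\mathsf M$.

The map $Jy=\sum_k\big(\int_{\Omega\times\mathbb R}y_k\,dE\big)\mathbf w^k$, defined first for bounded $y$, extends to an isometry $L^2(m)\to\mathcal H$. Put $\Pi=J^*$. This contraction intertwines the multiplications by bounded functions of $(x,\tau)$, and $\Pi\mathbf W\xi=\xi$.

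Every admissible pair satisfies
$$\Pi\mathbf u+i\tau\,\Pi\mathbf v=v\quad m\text{-a.e.},\qquad q=Fv+\mathsf P\,\Pi\mathbf v.\tag{3.7}$$
For the first identity, (3.6) gives $\Pi\mathbf b=i\tau\Pi\mathbf a$; apply this to (3.4) with $\chi=1_{\{|v|\le k\}}$. For the second, recall that $\mathbf v$ has no component at $\tau=\infty$. So (3.2) gives, for $\psi\in C_c^\infty(\Omega)^N$,
$$\langle q-Fv,\bar\psi\rangle=(\mathbf v,\mathbf W\psi)=(\mathbf v,J\psi)=(\Pi\mathbf v,\psi)_m .$$

For a resolvent pair, (3.7) gives $\Pi\mathbf v=\lambda v/(1+i\tau\lambda)$. Together with (2.3), this proves (1.4).

Suppose $m'$ also satisfies (1.4). Apply Lemma 3 and (Z) to the rows of the matrix measure
$$\int_{\mathbb R}(1+i\tau\lambda)^{-1}(m-m')(dx,d\tau).$$
It vanishes whenever $\operatorname{Re}\lambda\neq0$. The functions $(1+i\tau\lambda)^{-1}$ span a dense subspace of $C_0(\mathbb R)$, so $m=m'$. This proves part 1. It also shows that $m$ does not depend on $\mathcal U$.

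### Step 4. The evolution problem

Averaging (1.1) against $\theta$ gives
$$\mathcal A(u_\varepsilon)_\theta+F_\varepsilon(\partial_tu_\varepsilon)_\theta=\big(f_\varepsilon-G_\varepsilon\partial_tu_\varepsilon-\rho\partial_{tt}u_\varepsilon\big)_\theta+\theta(0)H_\varepsilon(0)u^0_\varepsilon+\int_0^T\partial_t(\theta H_\varepsilon)\,u_\varepsilon\,dt .$$
The first term on the right is bounded in $L^2$, so it converges strongly in $V'$.

Since $r>N$, multiplication by an element of $W^{-1,r}$ maps $V$ to $V'$, with norm controlled by the $W^{-1,r}$ norm. This map is compact, by density of smooth functions. Along a sequence satisfying (1.2), we have $u_\varepsilon(t)\rightharpoonup u(t)$ in $V$ for each $t$. By dominated convergence, the other two terms also converge strongly in $V'$.

The sequence
$$(\partial_tu_\varepsilon)_\theta=-(u_\varepsilon)_{\theta'}-\theta(0)u^0_\varepsilon$$
is bounded in $V$. Thus $\big((u_\varepsilon)_\theta,(\partial_tu_\varepsilon)_\theta\big)$ is admissible.

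The linear map $\theta\mapsto\Pi\mathbf u_\theta$ is bounded from $L^1(0,T)$ to the Hilbert space $L^2(m)$. It therefore equals $\theta\mapsto y_\theta$ for some $y\in L^\infty(0,T;L^2(m))$. Put $\zeta=\Pi\mathbf u^0$, which vanishes if $u^0_\varepsilon$ converges strongly. Then $\Pi$ sends the sequence $(\partial_tu_\varepsilon)_\theta$ to $(\partial_ty)_\theta$, and (3.7) is exactly (1.3).

To make $\zeta$ independent of the other data, first choose a subsequence along which the free solutions $u^*_\varepsilon$ converge. Apply the argument to them, with one ultrafilter, to fix $\zeta$. Along any further subsequence satisfying (1.2), apply it again to $u_\varepsilon-u^*_\varepsilon$, which has zero initial data. Both limit systems involve the same $m$. Adding them proves part 2.

### Step 5. Uniqueness

Let $(u,y)$ solve (1.3) with $H=0$ and zero data. Choose $\theta=\eta(t-\cdot)$, where $\eta$ is a mollifier supported in $(0,\delta)$. This reduces the problem to solutions that are smooth in $t$, take values in $V\times L^2(m)$, and vanish near $t=0$.

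Fix $t$ and put $v=\partial_tu(t)$. Then
$$\ell:=\mathsf P\partial_ty+Fv=-\rho\partial_{tt}u-\mathcal Au\in V' .$$
We must justify testing with $v$. Choose a continuous, strictly positive $s_0\in H^1_0(\Omega)$ and put $s=|v|+s_0$. Take $0\le\psi_n\in C_c^\infty(\Omega)$ converging to $s$ in $H^1_0$ and q.e. Put $\phi_n=\min\{1,\psi_n/s\}$. Then
$$\phi_n\to1\text{ q.e.},\qquad\phi_ns\le\psi_n,\qquad s|\nabla\phi_n|\le|\nabla\psi_n|+\phi_n|\nabla s| .$$
It follows that $\phi_nv\rightharpoonup v$ in $V$, that $\phi_nv$ is bounded with compact support, and that $\phi_n\bar v_jv_k\in H^1$. Lemma 1 gives
$$\langle\ell,\phi_n\bar v\rangle=(\partial_ty,\phi_nv)_m+\sum_{j,k}\langle F_{jk},\phi_n\bar v_jv_k\rangle .$$
The last sum is purely imaginary. Since $v=y+i\tau\partial_ty$, the real part of the right side is $\operatorname{Re}(\partial_ty,\phi_ny)_m$. Letting $n\to\infty$, we obtain
$$\frac d{dt}\Big(\rho\|\partial_tu\|_2^2+a(u,u)+\|y\|_m^2\Big)=0 .$$
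Hence $u=0$ and $y=0$. ∎

## 4. Proof of Theorem B

*The functions $|\nabla w^j_\varepsilon|^2$ are locally equi-integrable.* After subtracting a fixed $L^2$ field, we may write $F_\varepsilon-F=\operatorname{div}\Phi_\varepsilon$ with $|\Phi_\varepsilon|^2$ equi-integrable. Extend $\Phi_\varepsilon$ by zero and solve
$$(1+\mathcal A)\tilde w_\varepsilon=-(\operatorname{div}\Phi_\varepsilon)e_j\quad\text{in }\mathbb R^N .$$
By Mikhlin's theorem, $\Phi\mapsto\nabla\tilde w$ is bounded on $L^2$ and on $L^4$. Split $\Phi_\varepsilon$ into a uniformly bounded part and a part that is uniformly small in $L^2$. This shows that $|\nabla\tilde w_\varepsilon|^2$ is equi-integrable on $\Omega$. Finally, $\mathcal A(w^j_\varepsilon-\tilde w_\varepsilon)=\tilde w_\varepsilon$ in $\Omega$, so the difference is bounded in $H^2_{\rm loc}$. The assertion follows.

By the Dunford–Pettis theorem, every $[z,w^j]$ is therefore a weak limit in $L^1_{\rm loc}(\Omega)$. In particular $\mathsf M=M\,dx$.

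Choose $\delta_\varepsilon\to0$ such that $|\{|w^j_\varepsilon|>\delta_\varepsilon\}|\to0$. Let $\hat w_\varepsilon$ be the componentwise truncation of $w^j_\varepsilon$ at height $\delta_\varepsilon$. By equi-integrability, $\hat w_\varepsilon-w^j_\varepsilon\to0$ in $H^1_{\rm loc}$.

Let $(u_\varepsilon,v_\varepsilon)$ be admissible. For $\varphi\in C_c^\infty(\Omega)$ and $h\in C_c^\infty(\mathbb C^N)$, put $\psi_\varepsilon=\varphi\,h(v_\varepsilon)\hat w_\varepsilon$. We have $\|\hat w_\varepsilon\|_\infty\to0$, and $h(v_\varepsilon)\to h(v)$ in measure. Using equi-integrability again,
$$\psi_\varepsilon\rightharpoonup0\text{ in }V,\qquad\nabla\psi_\varepsilon-\varphi h(v)\nabla w^j_\varepsilon\to0\text{ in }L^2 .$$
The same holds for $v_{\varepsilon,k}\psi_\varepsilon$, with $h(v)$ replaced by $v_kh(v)$.

Test (2.2) with $\psi_\varepsilon$, and use
$$\int F_\varepsilon v_\varepsilon\cdot\psi_\varepsilon\,dx=\sum_k\langle Fe_k-\mathcal Aw^k_\varepsilon,\ v_{\varepsilon,k}\psi_\varepsilon\rangle .$$
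In the limit,
$$\int\varphi h(v)\,d[u,w^j]=\sum_k\int\varphi h(v)v_k\,d[w^k,w^j].$$
Thus $\mathbf w^j$ is orthogonal to every $\mathbf b$ in (3.4). By (3.6) it is orthogonal to the range of $1+U$, so $U\mathbf w^j=-\mathbf w^j$. The eigenvalue $-1$ corresponds to $\tau=0$. Hence $m=M\,dx\otimes\delta_0$.

The second equation in (1.3) now says $My=M\partial_tu$. This gives the stated equation, its initial condition, and the bound on $M\partial_tu\cdot\partial_tu$. Finally, choose the subsequence in Step 4 so that $F_\varepsilon u^0_\varepsilon$ converges in $\mathcal D'$. By (3.1) and $\zeta=\Pi\mathbf u^0$, its limit is $Fu^0+M\zeta$. ∎

## 5. Proof of Theorem C

We concentrate the field on thin parallel fibres, which are discs when $N=2$. Write $x'=(x_1,x_2)$. For $\xi\in\mathbb R^2\subset\mathbb R^N$, let $\Lambda(\xi)$ be the symmetric matrix defined by $\Lambda(\xi)\eta\cdot\eta=A(\xi\odot\eta):(\xi\odot\eta)$. Put
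$$\Gamma=\frac1{4\pi^2}\int_{S^1}\Lambda(\xi)^{-1}\,d\xi,\qquad M_0=\Gamma^{-1}.$$

**One family of fibres.** Fix $d>0$, $s\in[0,1)^2$, and a radial function $0\le\phi\in C_c^\infty(\mathbb R^2)$ with integral $1$. With $r=e^{-d/\varepsilon^2}$, define
$$\beta_\varepsilon(x)=\sum_{k\in\mathbb Z^2}r^{-2}\phi\Big(\frac{x'/\varepsilon-s-k}r\Big),\qquad Y_\varepsilon(x)=\frac{\varepsilon^2}{4\pi^2}\sum_{k\ne0}\hat\phi(rk)\Lambda(k)^{-1}e^{2\pi ik\cdot(x'/\varepsilon-s)} .$$
Here $\hat\phi(\xi)=\int\phi(y)e^{-2\pi i\xi\cdot y}dy$. The function $\beta_\varepsilon$ has mean $1$, $Y_\varepsilon$ has mean $0$, and $\mathcal AY_\varepsilon=(\beta_\varepsilon-1)I$ column by column. We need two estimates.

(a) *$Y_\varepsilon\to d\,\Gamma$ uniformly on $\operatorname{supp}\beta_\varepsilon$.* Comparing the sum with an integral, the value of $Y_\varepsilon$ at the centre of a fibre is $\varepsilon^2(\Gamma\log(1/r)+O(1))$. Moreover,
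$$|\nabla Y_\varepsilon|\le C\varepsilon\sum_{k\neq0}\frac{|\hat\phi(rk)|}{|k|}\le \frac{C\varepsilon}r .$$
A fibre has radius $O(\varepsilon r)$, so $Y_\varepsilon$ varies by $O(\varepsilon^2)$ on it.

(b) *$\|Y_\varepsilon\|_{L^2(\Omega)}=O(\varepsilon^2)$. Also $|Y_\varepsilon|+\varepsilon|\nabla Y_\varepsilon|\le C_\delta\varepsilon^2$ where $\operatorname{dist}(x'/\varepsilon,s+\mathbb Z^2)\ge\delta$, for small $\varepsilon$.* The first bound follows from Parseval's identity. The second follows from interior elliptic estimates for $\varepsilon^{-2}Y_\varepsilon(\varepsilon\,\cdot)$.

**Several families.** Take finitely many families, with parameters $d_l$ and distinct shifts $s_l$. Integrating by parts over a period, the mean of $Ae(Y^l_\varepsilon\xi):\overline{e(Y^{l'}_\varepsilon\xi')}$ equals the mean of $\beta^l_\varepsilon\,\xi\cdot\overline{Y^{l'}_\varepsilon\xi'}$. By (a), (b) and periodicity,
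$$Ae(Y^l_\varepsilon\xi):\overline{e(Y^{l'}_\varepsilon\xi')}\overset{*}{\rightharpoonup}\delta_{ll'}\,d_l\,\Gamma\xi\cdot\bar\xi'\,dx.\tag{5.1}$$
By Korn's inequality for periodic fields, $Y^l_\varepsilon\rightharpoonup0$ in $H^1(\Omega)$. Hence $\beta^l_\varepsilon$ is bounded in $H^{-1}$. By (b), $\nabla Y^l_\varepsilon\to0$ in measure, and therefore in $L^p$ for $p<2$.

Choose real skew matrices $K_l=\sum_\tau i\tau P_{l,\tau}$, where the $P_{l,\tau}$ are their orthogonal eigenprojections. Set
$$B_l=d_l^{-1}\Gamma^{-1/2}K_l\Gamma^{-1/2},\qquad F_\varepsilon=\sum_l(\beta^l_\varepsilon-1)B_l=\mathcal A\sum_lY^l_\varepsilon B_l .$$
Then $F_\varepsilon\rightharpoonup0$ in $H^{-1}$, and $F_\varepsilon\to0$ in $W^{-1,p}$ for $p<2$. The function $w^j_\varepsilon+\sum_lY^l_\varepsilon B_le_j$ is annihilated by $\mathcal A$ and tends to zero in $L^2$. It therefore tends to zero in $H^1_{\rm loc}$.

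Let $K_l\eta=i\tau\eta$ and $\xi=\Gamma^{-1/2}\eta$, so that $d_lB_l\Gamma\xi=i\tau\xi$. For $\varphi\in C_c^\infty(\Omega)$ put $z_\varepsilon=\varphi Y^l_\varepsilon\xi$. In $V'$ we have
$$\mathcal Az_\varepsilon=\varphi(\beta^l_\varepsilon-1)\xi+o(1),\qquad F_\varepsilon z_\varepsilon=i\tau\varphi\beta^l_\varepsilon\xi+o(1).$$
For the second relation, (a) and (b) bound the error pointwise by $o(1)\sum_{l'}\beta^{l'}_\varepsilon+C|Y^l_\varepsilon|$. This bound tends to zero in $H^{-1}$. Testing it with $|\psi|$, for $\psi\in V$, shows that the error does too.

Thus $(-i\tau z_\varepsilon,z_\varepsilon)$ is admissible with zero weak limits, and $(\mathbf z,i\tau\mathbf z)\in\mathcal S$. So $\mathbf z$ lies in the range of $E(\Omega\times\{\tau\})$. Now
$$B_le_j=d_l^{-1}\sum_\tau i\tau\,\Gamma^{-1/2}P_{l,\tau}\Gamma^{-1/2}e_j$$
decomposes $\varphi\mathbf w^j$ into such eigenvectors. By (5.1),
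$$m=dx\otimes\sum_{l,\tau}\frac{\tau^2}{d_l}\,\Gamma^{-1/2}P_{l,\tau}\Gamma^{-1/2}\,\delta_\tau,\qquad\limsup_\varepsilon\|F_\varepsilon\|^2_{H^{-1}}\le C\operatorname{tr}m(\Omega\times\mathbb R).\tag{5.2}$$
The constant depends only on $A$ and $\Omega$.

For $t>0$, use all the matrices $K=\pm t(e_a\otimes e_b-e_b\otimes e_a)$ with $a<b$, and a common value of $d$. Their eigenprojections for $it$ sum to $(N-1)I$, as do those for $-it$. They contribute
$$d^{-1}t^2(N-1)\,M_0\,dx\otimes(\delta_t+\delta_{-t}).$$
This proves part 1 when $\vartheta$ has finite support in $\mathbb R\setminus\{0\}$. In that case (1.4) shows that (1.5) holds, in both half-planes, with
$$z(\lambda)=z_\vartheta(\lambda):=\int\frac{\lambda\,d\vartheta(\tau)}{1+\tau^2\lambda^2}.$$

**Diagonal sequences.** Weak convergence of the resolvents is determined by countably many scalar tests. The right side of (1.5) depends continuously on $z(\lambda)$. Suppose the $\vartheta_n$ are measures of the kind just treated and $z_{\vartheta_n}\to z$ pointwise. Then a diagonal sequence of fields satisfies (1.5). We can also require its $n$-th term to have norm at most $1/n$ in $W^{-1,2-1/n}$.

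For part 1, take $\vartheta_n\to\vartheta$ narrowly. By (5.2) the diagonal sequence can be chosen bounded in $H^{-1}$, and it then tends weakly to zero. The uniqueness in Theorem A(1) gives $m=M_0\,dx\otimes\vartheta$.

For part 2, the Herglotz representation gives
$$z(\lambda)=\int_{\mathbb R\cup\{\infty\}}\frac{(1+\tau^2)\lambda}{1+\tau^2\lambda^2}\,d\nu(\tau)$$
for a finite even measure $\nu\ge0$. Approximate $\nu$ weakly by even measures $\nu_n$ with finite support in $\mathbb R\setminus\{0\}$, and take $\vartheta_n=(1+\tau^2)\nu_n$. ∎

## 6. Proof of Theorem D

The correctors $w^j_\varepsilon$ are no longer available. The following lemma takes the place of (3.3).

**Lemma 4.** *Let $p_1,\dots,p_n$ be admissible pairs, with limits $v_1,\dots,v_n\in V$ for their second components. Write $\kappa(p_i,p_j)=k_{ij}\nu$ with $\nu\ge0$ finite and diffuse. Then, for $\nu$-a.e. $x$,*
$$\sum_{i,j}k_{ij}(x)c_i\bar c'_j=0\qquad\text{whenever}\quad\sum_ic_iv_i(x)=\sum_ic'_iv_i(x)=0 .$$

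*Proof.* Work on a ball $O\supset\bar\Omega$, as in Lemma 2. Let $\mathsf V(x)$ be the matrix with columns $v_i(x)$. For a matrix $S$ put $P(S)=(I+S^*S)^{-1}$. The matrices $P$, $SP$, $PS^*$ and $SPS^*$ have norm at most $1$. Differentiation then shows that $S\mapsto P(S)$ and $S\mapsto SP(S)$ are bounded Lipschitz maps.

Fix $b,b'\in\mathbb C^n$ and put $c=P(\mathsf V/\delta)b$ and $c'=P(\mathsf V/\delta)b'$. Let $\phi=\varphi\,h(\mathsf V)$, where $\varphi$ and $h$ are smooth with compact support. By Lemma 1 we may test (2.4) for $(p_i,p_j)$ with $\phi c_i\bar c'_j$. Summing over $i,j$,
$$\int\phi\sum_{i,j}k_{ij}c_i\bar c'_j\,d\nu=\sum_i\langle q_i,\phi c_i\overline{\mathsf Vc'}\rangle+\sum_j\langle\bar q_j,\phi\bar c'_j\mathsf Vc\rangle .$$
Each test function on the right has the form $\phi\,\delta\,\Theta(\mathsf V/\delta)$, with $\Theta$ bounded and Lipschitz. It tends weakly to zero in $H^1_0(O)$ as $\delta\to0$. On the left, $P(\mathsf V/\delta)$ converges boundedly to the orthogonal projection onto $\ker\mathsf V(x)$. Since $\varphi,h,b,b'$ are arbitrary, the lemma follows. ∎

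From now on $\operatorname{Re}\lambda>0$. Let $(f_n)$ be dense in $V'$. Let $p^\lambda_n$ be the corresponding resolvent pairs and $v^\lambda_n=R(\lambda)f_n$. Put
$$W(x)=\operatorname{span}\{v^1_n(x):n\ge1\}\subset\mathbb C^N .$$
By Lemma 3 and q.e. convergence, every $v=R(\lambda)f$ satisfies $v(x)\in W(x)$ q.e. For the same reason, for each $\lambda$ the vectors $v^\lambda_n(x)$ span $W(x)$ q.e.

Put $\mu=\sum_n\alpha_n\kappa(p^1_n,p^1_n)$, with weights $\alpha_n>0$ making the sum finite. This measure is diffuse by Lemma 2. It is carried by $\Omega$, by Lemma 4 applied to one pair at a time.

**Construction of $Z$.** Take a countable family of resolvent pairs. Assume it contains all $p^\lambda_n$ for $\lambda=1$ and for each other parameter $\lambda$ occurring in it. Let $\nu\ge\mu$ be a finite diffuse measure dominating all the associated measures $\kappa$. For $\nu$-a.e. $x$, their densities define a Hermitian form $k_x$ on formal finite linear combinations of these pairs.

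For pairs with parameters $\lambda,\lambda'$,
$$\kappa(p,p')=(\lambda^{-1}+\bar\lambda'^{-1})[v,v'],\tag{6.1}$$
and the densities of $[v,v']$ define a nonnegative form. Suppose a combination $p$ of pairs with one parameter $\lambda$ has $v(x)=0$. Lemma 4 gives $k_x(p,p)=0$. Then (6.1) and the Cauchy–Schwarz inequality give $k_x(p,\cdot)=0$. Hence there are operators $K_x(\lambda,\lambda')$ on $W(x)$ such that
$$k_x(p,p')=K_x(\lambda,\lambda')\,v(x)\cdot\overline{v'(x)} .$$
They are measurable in $x$, as one sees by selecting the first basis of $W(x)$ in each sequence $v^\lambda_n(x)$.

Now subtract from $p$ and $p'$ combinations with parameter $1$ having the same values at $x$. Lemma 4, applied to the differences, gives
$$K_x(\lambda,\lambda')-K_x(\lambda,1)-K_x(1,\lambda')+K_x(1,1)=0 .$$
Therefore $Z(x,\lambda)=K_x(\lambda,1)-\frac12K_x(1,1)$ satisfies
$$K_x(\lambda,\lambda')=Z(x,\lambda)+Z(x,\lambda')^*,$$
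and $Z(x,1)$ is Hermitian. Extend $Z$ by zero on $W(x)^\perp$.

By Cauchy–Schwarz, $Z=0$ where $d\mu/d\nu=0$. Dividing by $d\mu/d\nu$, we may therefore use $\mu$ as the reference measure. The resulting $Z(\cdot,\lambda)$ is determined by the pairs $p^\lambda_n$ and $p^1_n$, so it does not depend on the countable family. For any two resolvent pairs we obtain
$$\kappa(p,p')=\big(Z(\cdot,\lambda)+Z(\cdot,\lambda')^*\big)v\cdot\bar v'\ \mu.\tag{6.2}$$

**Holomorphy.** Fix a countable dense set of parameters containing $1$. By (6.1) and (6.2), for $\mu$-a.e. $x$ the kernel
$$\frac{Z(x,\lambda)+Z(x,\lambda')^*}{\lambda^{-1}+\bar\lambda'^{-1}}$$
is nonnegative on that set. This is the Pick condition in the variable $1/\lambda$. By the matrix Nevanlinna–Pick theorem, the values extend to a holomorphic function on the right half-plane with nonnegative Hermitian part. Adding any one further parameter to the dense set shows that this extension agrees $\mu$-a.e. with $Z(\cdot,\lambda)$ for every $\lambda$.

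Since $Z(x,1)$ is Hermitian, the Herglotz representation reads
$$Z(x,\lambda)=\int_{\mathbb R\cup\{\infty\}}\frac{\lambda+i\tau}{1+i\tau\lambda}\,dn_x(\tau),$$
where $n_x$ is a nonnegative matrix measure of total mass $Z(x,1)$. For fixed $\lambda$ the integrand is bounded, and its real part has a positive lower bound. Writing $|\xi|_x^2=Z(x,1)\xi\cdot\bar\xi$, we get
$$\operatorname{Re}\big(Z(x,\lambda)\xi\cdot\bar\xi\big)\ge c_\lambda|\xi|_x^2,\qquad|Z(x,\lambda)\xi\cdot\bar\eta|\le C_\lambda|\xi|_x|\eta|_x .$$

**The skew form.** Let $D$ be the span of all products $\varphi R(\lambda)f$ with $\varphi\in C^\infty(\mathbb R^N)$. By (6.2) and the first bound above, $\int|v|_x^2\,d\mu<\infty$ on $D$. The second bound gives the absolute convergence claimed in the theorem.

For a resolvent pair with parameter $\lambda$ and for $\psi\in D$, define
$$\mathfrak b(\varphi v,\psi)=\langle q,\varphi\bar\psi\rangle-\int\varphi\,Z(x,\lambda)v\cdot\bar\psi\,d\mu,$$
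and extend by linearity to formal sums. By (2.4) and (6.2), this form is skew-Hermitian. In its second argument it depends only on the function represented by the formal sum. By skew-symmetry the same is true in its first argument, so $\mathfrak b$ is well defined on $D$.

Locality is immediate from the definition, and (2.3) gives (1.6). For uniqueness, test the difference of two solutions with itself and take real parts. ∎

## 7. Proof of Theorem E

**Energy estimates.** Consider a real solution in the field $F_\varepsilon$, with force $k$ and zero initial data. Let $\mathsf e=\frac12(\rho|\partial_tu|^2+Ae(u):e(u))$. For a Lipschitz weight $\phi(t,x)$,
$$\frac d{dt}\int_\Omega\phi\,\mathsf e=\int_\Omega\Big(\partial_t\phi\,\mathsf e-Ae(u):(\partial_tu\odot\nabla\phi)+\phi\,k\cdot\partial_tu\Big).$$
This is first obtained for $k$ smooth and compactly supported in time, and then by density. The middle term is bounded by $c|\nabla\phi|\,\mathsf e$. Take for $\phi$ nonincreasing functions of $|x-x_0|+ct$ approximating the indicator of the cone. This gives
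$$\frac\rho2\|\mathcal C_\varepsilon k(t)\|^2_{L^2(K_t)}\le\int_0^t\!\!\int_{K_s}k\cdot\mathcal C_\varepsilon k.\tag{7.1}$$
In particular $\|\mathcal C_\varepsilon k(t)\|_2\le\rho^{-1}\int_0^t\|k\|_2\,ds$. Equip $X$ with the weight $e^{-2\alpha t}$, where $\alpha>2\gamma/\rho$. Then $\|\mathcal C_\varepsilon\|\le1/(\rho\alpha)$.

**Convergence of $\mathcal C_\varepsilon$.** If $k\in C_c^\infty((0,\infty);L^2)$, then $\mathcal C_\varepsilon k$ is the displacement produced by the force $\partial_tk$. It is therefore bounded in $L^\infty(0,\infty;V)\cap W^{1,\infty}(0,\infty;L^2)$. Its Laplace transform is $R_\varepsilon(\lambda)\hat k(\lambda)$. By the Arzelà–Ascoli theorem and density,
$$k_\varepsilon\to k\text{ in }L^1(0,T;L^2)\quad\Longrightarrow\quad\mathcal C_\varepsilon k_\varepsilon\to\mathcal Ck\text{ in }C([0,T];L^2).\tag{7.2}$$
We also have
$$k_\varepsilon\rightharpoonup0\text{ in }X\quad\Longrightarrow\quad\mathcal C_\varepsilon k_\varepsilon\rightharpoonup0\text{ in }X.\tag{7.3}$$
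To see this, extend $k_\varepsilon$ by zero. Then $\mathcal C_\varepsilon k_\varepsilon$ is bounded in $L^\infty(0,\infty;L^2)$. Its Laplace transform tends to zero, because $\hat k_\varepsilon(\lambda)\to0$ strongly in $V'$.

**The series.** For a constant sequence $w$, each $z^n_\varepsilon$ in (1.7) is the image of $w$ under a linear operator bounded uniformly in $\varepsilon$. Since $X$ is separable, a diagonal extraction makes all the weak limits exist for all $w$. Another extraction handles $v^*_\varepsilon$ and the sequence $v^*_\varepsilon-v^*$.

Let $\mathbf X$ be the Hilbert ultrapower of $X$. It consists of the bounded sequences, with norm $\lim_{\mathcal U}\|z_\varepsilon\|$, modulo null sequences. Subtracting the weak limit is an orthogonal projection on $\mathbf X$. Hence
$$\mathcal K:(z_\varepsilon)\longmapsto\big(-G_\varepsilon\mathcal C_\varepsilon(z_\varepsilon-z)\big)$$
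has norm at most $1/2$. The equation
$$(z_\varepsilon)=(G_\varepsilon w_\varepsilon)+\mathcal K(z_\varepsilon)\tag{7.4}$$
has a unique solution in $\mathbf X$, given by the Neumann series. Its weak limit is $\Sigma(w_\varepsilon)$. In particular the series in (1.7) converges, and $\mathcal G$ is bounded and linear.

**The cone estimates.** Solve (7.4) for a constant sequence $w$, and put $r_\varepsilon=\mathcal C_\varepsilon(z-z_\varepsilon)$. By (7.3) and (7.4),
$$r_\varepsilon\rightharpoonup0,\qquad z_\varepsilon=G_\varepsilon(w+r_\varepsilon)+o(1),\qquad G_\varepsilon r_\varepsilon\rightharpoonup\mathcal Gw .$$
By (7.1) and the skew-symmetry of $G_\varepsilon$,
$$\frac\rho2\|r_\varepsilon(t)\|^2_{L^2(K_t)}\le\int_0^t\!\!\int_{K_s}\big(z\cdot r_\varepsilon+w\cdot G_\varepsilon r_\varepsilon\big)+o(1)\ \longrightarrow\ I(t):=\int_0^t\!\!\int_{K_s}\mathcal Gw\cdot w .$$
The convergence is uniform in $t$, by equicontinuity. Thus $I\ge0$. Weak lower semicontinuity on each time slab of the cone gives
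$$\|\mathcal Gw(t)\|^2_{L^2(K_t)}\le\frac{2\gamma^2}\rho\,I(t)\quad\text{for a.e. }t.$$
Hence $I'\le(2\gamma^2I/\rho)^{1/2}\|w(t)\|_{L^2(K_t)}$. Integrating,
$$\sqrt{I(t)}\le\frac{\gamma}{\sqrt{2\rho}}\int_0^t\|w(s)\|_{L^2(K_s)}\,ds.$$
The last two displayed inequalities give (1.8).

**The closed equation.** Put $v_\varepsilon=\partial_tu_\varepsilon$ and $z_\varepsilon=G_\varepsilon v_\varepsilon$, with weak limits $v$ and $g$ along $\mathcal U$. Duhamel's formula gives
$$v_\varepsilon=v^*_\varepsilon+\mathcal C_\varepsilon(f_\varepsilon-g)-\mathcal C_\varepsilon(z_\varepsilon-g).$$
By (7.2) and (7.3), $v=v^*+\mathcal C(f-g)$, and
$$v_\varepsilon=v+(v^*_\varepsilon-v^*)-\mathcal C_\varepsilon(z_\varepsilon-g)+o(1)\quad\text{in }X.$$
Multiplying by $G_\varepsilon$ shows that $(z_\varepsilon)$ solves (7.4) with $w_\varepsilon=v+v^*_\varepsilon-v^*$. This proves (1.9) and the equation for $v$.

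That equation has at most one solution, by (1.8), the bound $\|\mathcal Ck(t)\|_2\le\rho^{-1}\int_0^t\|k\|_2\,ds$, and Gronwall's lemma. So $v$ and $g$ do not depend on $\mathcal U$, and the whole sequence converges. This proves part 2.

For part 3, existence follows from part 2 and Theorem A. The difference $(u,y)$ of two solutions solves (1.3) with zero initial data and force $k=-(G+\mathcal G)\partial_tu$. Apply Theorem A(2) with $G_\varepsilon=0$, force $k$ and zero initial data. By Theorem A(3), $\partial_tu=\mathcal Ck$. Gronwall's lemma gives $u=0$, and Theorem A(3) then gives $y=0$. ∎
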